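# Dipolar Drag in Trapped Bilayers beyond the Hartree Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transfer of center-of-mass motion between two separated, harmonically trapped dipolar clouds. The Hartree theory predicts an undamped beat whose relative frequency vanishes for large clouds. We show that interlayer correlations change both features. We prove a lower bound on the static drag, valid for any statistics, temperature and coupling. It stays finite for large clouds whenever the interlayer energy and its susceptibility are extensive. At weak coupling we obtain a positive, size-independent shift of the out-of-phase mode, with a closed-form kernel for degenerate Fermi and Bose layers. For classical layers at distance $D$, the ratio of the damping rate to the Hartree splitting is $d^2/(2m\omega_\perp^2D^5)$, independent of particle number and temperature.

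## I. Introduction

Dipolar forces couple gases that do not touch. Huang and Wu [1] for condensates, and Matveeva, Recati and Stringari [2] for Fermi and classical gases, predicted that an oscillation started in one of two parallel clouds is passed to the other. They obtained the beat frequency by displacing the clouds rigidly in each other's mean field, and Gross–Pitaevskii simulations reproduced it [3]. However, the dysprosium bilayer experiment of Du *et al.* [4] found no beat. The second cloud began to move in phase with the first, much sooner than predicted, and this was attributed to collisional friction. Beyond mean field, the drag rate of uniform Fermi bilayers [5] and the superfluid drag and zero-point energy of uniform Bose bilayers [6,7] have been computed. Romito, Lobo and Recati [8] included superfluid drag in the spin-dipole frequency of a trapped mixture with contact forces.

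The purpose of this paper is to determine the coupling between the two trapped clouds beyond the Hartree approximation. We prove two bounds that hold to all orders, Eqs. (8) and (9). We then calculate the correlation term in the frequency of the out-of-phase mode, Eqs. (15), (18) and (20), which exceeds the result of Refs. [1,2] in large clouds. Finally we obtain the distance below which friction destroys the beat, Eq. (23). The bounds are rigorous. The explicit formulas are asymptotic: they are of second order in the interlayer interaction and use the local density approximation.

## II. Exact coupling of the center-of-mass motions

Each cloud contains $N$ bosons or fermions of mass $m$ in the potential $\frac12m\omega_\perp^2(x^2+y^2)$, with an arbitrary confinement along $z$. The clouds are mirror images in the plane $z=0$, lie in the regions $|z|\ge z_{\min}>0$, and have centers a distance $D$ apart. The interaction inside a cloud is any real potential that is invariant under in-plane translations and gives a finite partition function. The Hamiltonian $h$ of one cloud is therefore real in the position representation. We set $\hbar=k_B=1$, $\beta=1/T$ and $\int_{\mathbf q}=\int d^2q/(2\pi)^2$.

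For dipoles $d$ along $z$, the in-plane Fourier transform of the dipolar potential at height difference $\zeta$ is $-2\pi d^2q\,e^{-q|\zeta|}$. Here $|\zeta|=|z_1|+|z_2|$, so the interlayer interaction factorizes:

$$
U=-\int_{\mathbf q}W_q\,\rho_{1,\mathbf q}\rho_{2,-\mathbf q}=-\int d^2s\,A_1(\mathbf s)A_2(\mathbf s),\qquad W_q=2\pi d^2q\,e^{-qD},\tag{1}
$$

where

$$
\rho_{\mathbf q}=\sum_je^{-i\mathbf q\cdot\mathbf r_j-q(|z_j|-D/2)},\qquad A(\mathbf s)=\int_{\mathbf q}\sqrt{W_q}\,\rho_{\mathbf q}\,e^{i\mathbf q\cdot\mathbf s}.
$$

The field $A$ is a real function of the particle positions, and $\int A^2d^2s$ is bounded. For thin layers $\rho_{\mathbf q}$ is the usual density operator.

Let $X_i$ be the center of mass of cloud $i$ along $x$. The in-phase mode has frequency $\omega_\perp$ by Kohn's theorem. We define the coupling $\alpha(\Omega)$ through the response of $X=X_1-X_2$ to a force of frequency $\Omega$:

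$$
\chi(\Omega)^{-1}=M\left[\omega_\perp^2+2\alpha(\Omega)-\Omega^2\right],\qquad M=Nm/2.\tag{2}
$$

The theory of Ref. [2] replaces $\alpha(\Omega)$ by the constant

$$
\alpha_H=\frac1{Nm}\int_{\mathbf q}q_x^2W_q|\langle\rho_{\mathbf q}\rangle|^2=\frac1{Nm}\int d^2s\,(\partial_x\langle A\rangle)^2.\tag{3}
$$

To obtain $\alpha$ exactly, let $\chi_0=1/[M(\omega_\perp^2-\Omega^2)]$. An applied force $f$ is removed by moving each cloud to its classically driven frame [9]. The relative displacement of these frames is $u=\chi_0f$. It changes $U$ into $U-Fu+\frac12U''u^2+\dots$, with

$$
F=-\int d^2s\,(\partial_xA_1)A_2,\qquad U''=\int d^2s\,\partial_xA_1\,\partial_xA_2.
$$

The mean interlayer force is then $-[\langle U''\rangle-\chi_{FF}]u$, where $\chi_{FF}$ is the response function of $F$. The equation of motion of $X$ gives

$$
\chi=\chi_0-\chi_0^2\left[\langle U''\rangle-\chi_{FF}(\Omega)\right].\tag{4}
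$$

Suppose that $\alpha$ is small and varies slowly near $\omega_\perp$. If cloud 1 is released from a displacement $u$, the clouds move as

$$
x_{1,2}(t)=\frac u2\left[\cos\omega_\perp t\pm e^{-\gamma t}\cos(\omega_\perp+\Delta)t\right],\qquad \Delta-i\gamma=\frac{\alpha(\omega_\perp)}{\omega_\perp}.\tag{5}
$$

We also consider a static measurement. Let $\mathcal F(u)$ be the free energy when the two trap centers are at $x=\pm u/2$. The force between the clouds is $\mathcal F''(0)u$ for small $u$. Each cloud is therefore pulled away from its own trap center by $\eta u$, where

$$
\eta=\frac{\mathcal F''(0)}{Nm\omega_\perp^2}=\frac{\alpha(0)}{\omega_\perp^2+2\alpha(0)}\tag{6}
$$

and $\alpha(0)$ is the isothermal value. We call $\eta$ the static drag.

## III. Lower bounds at arbitrary coupling

The sign and the factorized form of Eq. (1) make the bilayer reflection positive. We use the inequality of Dyson, Lieb and Simon [10], which was applied to two identical species in Refs. [11,12], and we recall its proof.

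Let $h,h'$ be real Hamiltonians. Let $B(\mathbf s),B'(\mathbf s)$ be real functions of the positions, with $\int B^2$ and $\int B'^2$ bounded. Define

$$
Z[h,B;h',B']=\mathrm{Tr}\,\exp\Big[-\beta\Big(h_1+h_2'-\int d^2s\,B_1B_2'\Big)\Big].
$$

The Dyson series in the coupling converges because the coupling is bounded. Its $n$th term is the integral of $t_nt_n'$ over $0<\tau_1<\dots<\tau_n<\beta$ and over $\mathbf s_1,\dots,\mathbf s_n$. Here

$$
t_n=\mathrm{Tr}\left[e^{-(\beta-\tau_n)h}B(\mathbf s_n)\cdots e^{-(\tau_2-\tau_1)h}B(\mathbf s_1)e^{-\tau_1h}\right]
$$

is a trace over one cloud, and $t_n'$ is its primed counterpart. These traces are real for either statistics, so the Schwarz inequality gives

$$
Z[h,B;h',B']^2\le Z[h,B;h,B]\;Z[h',B';h',B'].\tag{7}
$$

For identical clouds, inserting the same real observable $O$ into both traces produces a sum of squares. Hence $\langle O_1O_2\rangle\ge0$.

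The first bound concerns the spectrum. At large $\Omega$, Eq. (4) gives $Nm\,\alpha(\infty)=\langle U''\rangle$. Taking $O=\partial_xA(\mathbf s)-\partial_x\langle A(\mathbf s)\rangle$ and integrating over $\mathbf s$ gives $\alpha(\infty)\ge\alpha_H$. The ratio of the cubic to the linear energy-weighted sum rule for $X$ therefore satisfies

$$
\frac{m_3}{m_1}=\omega_\perp^2+2\alpha(\infty)\ \ge\ \omega_\perp^2+2\alpha_H.\tag{8}
$$

Thus the frequency of Ref. [2], evaluated with the exact densities, never exceeds the root-mean-square frequency of the out-of-phase response.

The second bound concerns the static drag. Introduce the interlayer binding-energy density $\varepsilon(\mathbf s)=\langle A_1(\mathbf s)A_2(\mathbf s)\rangle\ge0$, whose integral is $-\langle U\rangle$. Let $\theta(\mathbf s)$ be any smooth real function, bounded together with its derivatives, and put

$$
Q=\int d^2s\,\theta A_1A_2,\qquad G=\int d^2s\,\varepsilon\,\partial_x\theta,\qquad Y=\int d^2s\,\theta^2\varepsilon+\chi_{QQ}.
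$$

Here $\chi_{QQ}=\int_0^\beta d\tau\,\langle\delta Q(\tau)\delta Q(0)\rangle$ is the static susceptibility of $Q$. All these quantities refer to the aligned traps. We claim that, for every $N$, $T$ and $d$,

$$
\boxed{\ \eta\ \ge\ \frac{G^2}{4Nm\omega_\perp^2\,Y}\ }\tag{9}
$$

To prove it, distribute a weight unequally between the two clouds. For any real $\lambda$,

$$
U=-\int d^2s\,\big(e^{\lambda\theta}A_1\big)\big(e^{-\lambda\theta}A_2\big).
$$

Apply Eq. (7) with $B=e^{\lambda\theta}A$, $B'=e^{-\lambda\theta}A$ and the two displaced traps. This gives

$$
\mathcal F(u)\ge\tfrac12\left[\mathcal G(u,\lambda)+\mathcal G(-u,-\lambda)\right].\tag{10}
$$

In this formula $\mathcal G(u,\lambda)$ is the free energy with *both* traps at $u/2$ and with the coupling $-\int e^{2\lambda\theta}A_1A_2$.

Translating both clouds back to the origin only replaces $\theta(\mathbf s)$ by $\theta(\mathbf s+u\hat{\mathbf x}/2)$. The perturbation is then bounded and smooth in $u$ and $\lambda$. To second order in these variables,

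$$
\mathcal G(u,\lambda)=\mathcal F(0)-2\lambda\langle Q\rangle-\lambda uG-2\lambda^2\!\int d^2s\,\theta^2\varepsilon-2\lambda^2\chi_{QQ}+\dots
$$

The linear term cancels in Eq. (10). Choosing $\lambda=-uG/4Y$ leaves

$$
\mathcal F(u)-\mathcal F(0)\ge\frac{G^2u^2}{8Y}+o(u^2).
$$

Since $\mathcal F$ is even by mirror symmetry, $\mathcal F''(0)\ge G^2/4Y$, which is Eq. (9).

Now let the radius $R$ grow at fixed central density and temperature, so that $N\propto R^2$ and $N\omega_\perp^2$ is constant. Equation (3) gives $Nm\alpha_H\sim N^2d^2/R^5$ up to a logarithm, so the Hartree drag vanishes as $1/R$.

In Eq. (9) take $\theta=\tanh(s_x/R)$. Assume that the binding energy inside the cloud is of order $N$ and that $\chi_{QQ}=O(N)$, as is normal away from a phase transition. Then $G\sim N/R$ and $Y=O(N)$, so $\eta$ is bounded below by a positive constant. Under these assumptions the Hartree theory has the wrong dependence on size at every coupling strength.

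## IV. Two large Fermi clouds

We now calculate the mode frequency for thin layers with $D\ll R$, expanding in the interlayer interaction at fixed $h$. We set $m=1$ in intermediate formulas and write $r_*=md^2/\hbar^2$.

With $A=\langle A\rangle+\delta A$, the force splits as $F=f_1-f_2+F_c$, where

$$
f_i=\int d^2s\,\partial_x\langle A\rangle\,\delta A_i,\qquad F_c=-\int d^2s\,(\partial_x\delta A_1)\,\delta A_2.
$$

For decoupled clouds these three terms are uncorrelated, so $\chi_{FF}=2\chi_{ff}+\chi_{F_cF_c}$. Inverting Eq. (4) to second order gives

$$
Nm\,\alpha=\langle U''\rangle-\chi_{F_cF_c}-\left[2\chi_{ff}-\chi_0(Nm\alpha_H)^2\right].
$$

In the bracket, the last term cancels the rigid motion contained in $2\chi_{ff}$. What remains is the deformation of each cloud by the mean field of the other. It is quadratic in a field of order $1/R$ and vanishes for large clouds. We are left with $\alpha=\alpha_H+\alpha_c$.

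Let $C(\mathbf q,\mathbf q';\tau)=\langle\delta\rho_{\mathbf q}(\tau)\delta\rho_{-\mathbf q'}(0)\rangle$ be the correlation function of one isolated cloud. First-order perturbation theory gives

$$
\langle U''\rangle-Nm\alpha_H=\int_0^\beta d\tau\int_{\mathbf q\mathbf q'}q_x^2\,W_qW_{q'}|C|^2.
$$

At a Matsubara frequency, $\chi_{F_cF_c}$ is the same integral with $q_x^2$ replaced by $q_xq_x'\cos\Omega_n\tau$. Subtracting and symmetrizing in $\mathbf q,\mathbf q'$,

$$
Nm\,\alpha_c(i\Omega_n)=\int_0^\beta\! d\tau\!\int_{\mathbf q\mathbf q'}\!W_qW_{q'}|C|^2\Big[\tfrac12(q_x-q_x')^2+q_xq_x'(1-\cos\Omega_n\tau)\Big].\tag{11}
$$

The relevant wave numbers are $q\sim1/D$, while $|\mathbf q-\mathbf q'|\sim1/R$. At the trap frequency the bracket is already of second order in $1/R$. To leading order it therefore suffices to use the local density form

$$
C=\int d^2r\,e^{-i(\mathbf q-\mathbf q')\cdot\mathbf r}\,C_{\mu(\mathbf r)}(q,\tau),\qquad \mu(\mathbf r)=\mu_0-\tfrac12m\omega_\perp^2r^2,
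$$

where $C_\mu$ is the correlation function of the uniform gas.

At $T=0$ the $\tau$ integral runs over the real line, and the correlation time is short compared with $1/\omega_\perp$. We continue $\Omega_n^2\to-\Omega^2$, expand the cosine, and apply Parseval's theorem in $\mathbf q-\mathbf q'$ and in $\tau$. The result is

$$
Nm\,\alpha_c(\Omega)=\frac12\int d^2r\int_{\mathbf q}W_q^2\int\frac{d\xi}{2\pi}\Big[(\partial_x\Pi)^2-\Omega^2q_x^2(\partial_\xi\Pi)^2\Big].\tag{12}
$$

Here $\Pi=\int d\tau\,e^{i\xi\tau}C_\mu$ is the local density response at imaginary frequency. The first term is the stiffness due to the interlayer correlation energy. The second is the inertia of the nondissipative drag [6,8]. The two have opposite signs, and both must be kept.

For the degenerate gases considered here the density is $n=\nu\mu$, with constant $\nu$, so $N\omega_\perp^2=\pi\nu\mu_0^2$. The profile is parabolic, with $\langle\rho_q\rangle=8NJ_2(qR)/(qR)^2$. Using $J_2(x)^2\simeq1/\pi x$ on average at large $x$, Eq. (3) gives

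$$
\frac{\Delta_H}{\omega_\perp}=\frac{32Nd^2}{\omega_\perp^2R^5}\int_0^\infty dx\,J_2(x)^2e^{-xD/R}\simeq2\pi\nu\,\frac{4r_*}{\pi R}\ln\frac RD.\tag{13}
$$

If the edge is rounded over a length larger than $D$, that length enters the logarithm and $\Delta_H$ is smaller.

In Eq. (12) write $\Pi=\nu\varphi$, $b=q/2$ and $y=\xi/q$. We have $d^2r=2\pi\,d\mu/\omega_\perp^2$, and the angular average of $(\partial_x\mu)^2$ is $\omega_\perp^2(\mu_0-\mu)$. At $\Omega=\omega_\perp$ the integrals over position and frequency combine into

$$
\Phi(q)=\frac{q^3}{2\pi\mu_0^2}\int_0^{\mu_0}d\mu\int_{-\infty}^\infty dy\,\Big[(\mu_0-\mu)(\partial_\mu\varphi)^2-\tfrac12(\partial_y\varphi)^2\Big],\tag{14}
$$

and the shift is

$$
\boxed{\ \frac{\Delta_c}{\omega_\perp}=2\pi\nu\,r_*^2\int_0^\infty dq\,q\,e^{-2qD}\,\Phi(q)\ }\tag{15}
$$

This expression does not contain $R$ or $N$ at fixed central density.

For spin-polarized fermions with $k_Fr_*\ll1$, where $k_F$ is the central Fermi wave number, $\nu=1/2\pi$ and $\Pi$ is the Lindhard function [13]:

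$$
\varphi=1-\frac{\mathrm{Re}\,w}{b},\qquad w=\sqrt{z^2-k^2},\qquad z=b+iy,\qquad k^2=2\mu,
$$

with $\mathrm{Re}\,w>0$. Then $b\,\partial_\mu\varphi=\mathrm{Re}\,w^{-1}$ and $b\,\partial_y\varphi=\mathrm{Im}(z/w)$. Equation (14) becomes $\Phi=4b\mathcal J/\pi k_F^4$, with

$$
\mathcal J=\int_0^{k_F}2k\,dk\,\big[(k_F^2-k^2)\mathcal A-\mathcal B\big],\qquad
\mathcal A=\int dy\,(\mathrm{Re}\,w^{-1})^2,\qquad \mathcal B=\int dy\,\big(\mathrm{Im}\tfrac zw\big)^2.
$$

Let $k_>=\max(k,b)$ and $\kappa=\min(k,b)/k_>$, and let $\mathsf K,\mathsf E$ be the complete elliptic integrals of modulus $\kappa$. Since $|w|^4=[y^2+(b+k)^2][y^2+(b-k)^2]$, Landen's transformation gives

$$
\int_0^\infty\frac{dy}{|w|^2}=\frac{\mathsf K}{k_>},\qquad
\int_0^\infty\Big(\Big|\frac zw\Big|^2-1\Big)dy=\frac{b^2\mathsf K}{k_>}-k_>\big[2\mathsf E-(1-\kappa^2)\mathsf K\big].
$$

Partial fractions give $\int_{-\infty}^\infty\mathrm{Re}\,w^{-2}\,dy=-\pi/k$ for $k>b$, and zero for $k<b$. We use $2(\mathrm{Re}\,v)^2=|v|^2+\mathrm{Re}\,v^2$, $2(\mathrm{Im}\,v)^2=|v|^2-\mathrm{Re}\,v^2$ and $(z/w)^2=1+k^2/w^2$ to find

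$$
\begin{aligned}
k<b:&\quad \mathcal A=\mathsf K/b,&&\mathcal B=b\,[(2-\kappa^2)\mathsf K-2\mathsf E],\\
k>b:&\quad \mathcal A=(\mathsf K-\pi/2)/k,&&\mathcal B=k\,[\mathsf K-2\mathsf E+\pi/2].
\end{aligned}\tag{16}
$$

The identities $\kappa\mathsf E'=\mathsf E-\mathsf K$ and $\kappa\mathsf K'=\mathsf E/(1-\kappa^2)-\mathsf K$ then give, with $\kappa$ evaluated at $k=k_F$,

$$
\frac{\partial\mathcal J}{\partial k_F^2}=\int_0^{k_F}2k\mathcal A\,dk-\mathcal B(k_F)=
\begin{cases}b\,[4\mathsf E-(4-3\kappa^2)\mathsf K],&k_F<b,\\[2pt] k_F\,[4\mathsf E-\mathsf K-3\pi/2]+\pi b,&k_F>b.\end{cases}\tag{17}
$$

Integrating once more from $\mathcal J(0)=0$, and setting $t=q/2k_F$, we obtain

$$
\Phi_F=\begin{cases}\dfrac{8t}{3\pi}\big[(5-4t^2)\mathsf E(t)-2(1-t^2)\mathsf K(t)\big]-4t(1-t),&t\le1,\\[8pt]
\dfrac8{3\pi}\big[t^2(5-4t^2)\mathsf E(1/t)+(t^2-1)(4t^2-3)\mathsf K(1/t)\big],&t\ge1.\end{cases}\tag{18}
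$$

The kernel is positive. To see this, insert the series of $\mathsf K$ and $\mathsf E$, with $c_n=4^{-2n}\binom{2n}{n}^2$:

$$
\begin{aligned}
t\le1:&\quad\Phi_F=4t^2-5t^3+4\sum_{n\ge2}\frac{(2n+3)\,c_n}{(2n-1)(2n-3)}\,t^{2n+1},\\
t\ge1:&\quad\Phi_F=1-2\sum_{n\ge3}\frac{(n-2)\,c_{n-1}}{n(n+1)}\,t^{2-2n}.
\end{aligned}\tag{19}
$$

The first series is at least $4t^2(1-\frac54t+\frac{21}{64}t^3)\ge\frac5{16}t^2$. The second increases from $\Phi_F(1)=8/3\pi$ to 1. The stiffness therefore outweighs the inertia at every distance, and correlations raise the frequency.

The limits of Eq. (15) are listed in Table I. For $k_FD\ll1$ we have $\Phi\to1$, which provides a check. In this limit the layers interact through the second Born amplitude $g_{12}=-\int_{\mathbf q}W_q^2/q^2=-\pi r_*^2/2D^2$. A contact coupling shifts the mode by $-\nu g_{12}\omega_\perp$, in agreement with Eq. (15).

For $k_FD\gg1$ the shift decays as $D^{-4}$. Since $\mathcal A\propto k^{-3}$ for $k\gg b$, it comes from the outer ring of the cloud where the local Fermi wave number is of order $1/D$.

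**Table I.** Relative shift of the out-of-phase mode at $T=0$. Here $k_0=\sqrt{2m\mu_0}/\hbar$, which equals $k_F$ for fermions. The Bose coupling $\tilde g$ is defined in Sec. V.

| Gas | $\Delta_H/\omega_\perp$ | $\Delta_c/\omega_\perp$ for $k_0D\ll1$ | $\Delta_c/\omega_\perp$ for $k_0D\gg1$ |
|---|---|---|---|
| Fermi | $\dfrac{4r_*}{\pi R}\ln\dfrac RD$ | $\dfrac{r_*^2}{4D^2}$ | $\dfrac{3r_*^2}{8k_0^2D^4}$ |
| Bose | $\dfrac{8r_*}{\tilde gR}\ln\dfrac RD$ | $\dfrac{\pi r_*^2}{2\tilde gD^2}$ | $\dfrac{\pi r_*^2}{2\tilde gk_0^2D^4}$ |

Besides $k_Fr_*\ll1$ and $r_*\ll D$, the Fermi result requires three conditions:

- The outer ring, of width $R/(k_FD)^2$, must be wider than $D$.
- The splitting must be smaller than the intralayer shifts, of order $k_Fr_*\omega_\perp$, that separate the center-of-mass mode from the other particle-hole excitations.
- The interlayer pairing gap [14], which is exponentially small at weak coupling, must be below $\hbar\omega_\perp$.

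## V. Bose-condensed and classical clouds

Consider Thomas–Fermi condensates with two-dimensional coupling constant $\tilde g\hbar^2/m$, where $r_*/D\ll\tilde g\ll1$. Then $\nu=1/\tilde g$, and Bogoliubov theory gives $\varphi=\mu/(y^2+p^2)$ with $p^2=b^2+\mu$. The frequency integrals are elementary:

$$
\int dy\,(\partial_\mu\varphi)^2=\frac\pi{16}\Big(\frac1{p^3}+\frac{2b^2}{p^5}+\frac{5b^4}{p^7}\Big),\qquad\int dy\,(\partial_y\varphi)^2=\frac{\pi\mu^2}{4p^5}.
$$

Call $I$ the double integral in Eq. (14). With $p$ now evaluated at $\mu_0$,

$$
\frac{\partial I}{\partial\mu_0}=\frac\pi8\Big(\frac8{3b}-\frac2p+\frac{4b^2}{3p^3}-\frac{2b^4}{p^5}\Big),\qquad
I=\frac{\pi(p-b)^2}{6b}\Big(2+\frac bp\Big)\Big(1+\frac{b^2}{p^2}\Big).
$$

Therefore

$$
\Phi_B=\frac{2s^2(2+s)(1+s^2)}{3(1+s)^2},\qquad s=\frac q{\sqrt{q^2+2k_0^2}}.\tag{20}
$$

This kernel is also positive, and its limits give the second row of Table I.

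For $k_0D\ll1$, both statistics give

$$
\frac{\Delta_c}{\Delta_H}=\frac{\pi r_*R}{16D^2\ln(R/D)}.
$$

With the dysprosium value $r_*=21$ nm and $D=60$ nm, this leading-order estimate reaches unity at $R\approx3.6\ \mu$m.

The two terms can be told apart by reversing the dipoles of one layer. This changes the sign of $W_q$, and hence of $\Delta_H$, but leaves $\Delta_c$ unchanged. For antiparallel layers the total splitting must therefore change sign as the clouds grow.

We next consider a classical gas with a Gaussian profile of width $\sigma=\sqrt{T/m\omega_\perp^2}\gg D$, and with $d^2/D^3\ll T$. We assume that the intralayer mean free path is long compared with $D$. We also assume that collisions keep each cloud in equilibrium in its moving frame and destroy the periodic revivals of an ideal trapped gas.

Since $\langle\rho_q\rangle=Ne^{-q^2\sigma^2/2}$, Eq. (3) gives

$$
\Delta_H=\frac{3\sqrt\pi\,Nd^2}{16\,m\omega_\perp\sigma^5}.\tag{21}
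$$

The damping follows from $\chi_{F_cF_c}$ and the fluctuation-dissipation theorem, as in the theory of Coulomb drag [15]:

$$
\gamma=\frac1{2NmT}\int d^2r\int_{\mathbf q}q_x^2W_q^2\int_{-\infty}^\infty dt\,C(q,t)^2,\qquad C(q,t)=n\,e^{-q^2(Tt^2+it)/2m}.
$$

The time integral equals $n^2\sqrt{\pi m/T}\,q^{-1}e^{-q^2/4mT}$, and $\int n^2d^2r=N^2/4\pi\sigma^2$. Hence

$$
\gamma=\frac{\sqrt\pi\,Nd^4}{8m^2\omega_\perp^3\sigma^5}\int_0^\infty dq\,q^4e^{-2qD-q^2/4mT}.\tag{22}
$$

The real part of $\alpha_c$ is smaller than its imaginary part by a factor of order $D/\sigma$.

When the thermal wavelength is below $D$, the integral in Eq. (22) equals $3/(4D^5)$. The particle number and the temperature then cancel between Eqs. (21) and (22):

$$
\boxed{\ \frac\gamma{|\Delta_H|}=\Big(\frac{D_c}D\Big)^5,\qquad D_c=\Big(\frac{d^2}{2m\omega_\perp^2}\Big)^{1/5}\ }\tag{23}
$$

In this regime the beat of Ref. [2] exists only for $D\gtrsim D_c$, and neither adding particles nor changing the temperature moves the threshold. For $D\ll D_c$, Eq. (5) becomes $x_2=\frac u2(1-e^{-\gamma t})\cos\omega_\perp t$. The second cloud then moves in phase with the first, as observed in Ref. [4].

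For $^{162}$Dy with $\omega_\perp/2\pi=500$ Hz we find $D_c=174$ nm. At the experimental distance $D=62$ nm, the ratio in Eq. (23) is about 170. With $N\approx500$ per layer and $T=1.7\ \mu$K we obtain $|\Delta_H|\approx0.7\ \mathrm s^{-1}$ and $1/\gamma\approx8$ ms, while the measured damping time is 25 ms. This tests only the order of magnitude, since the estimate omits recoil, layer thickness, finite amplitude and the spread of populations.

For KRb molecules with the dipole moment 0.56 D used in Ref. [2] and $\omega_\perp/2\pi=200$ Hz, we find $D_c=0.54\ \mu$m.

The classical gas also shows that the constant in Eq. (9) cannot be improved. For a large dilute cloud at weak coupling, first-order perturbation theory gives $\varepsilon=\beta n^2\int_{\mathbf q}W_q^2$. To the same order, $\chi_{QQ}=\int\theta^2\varepsilon$. Choose $\theta\propto\partial_x\ln n$, cut off far outside the cloud. Then

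$$
\frac{G^2}{4Y}=\frac\beta2\int_{\mathbf q}W_q^2\int d^2r\,(\partial_xn)^2.
$$

This is the static limit of Eq. (11), so the bound becomes an equality.

## VI. Conclusions

In large trapped bilayers the dipolar drag is controlled by interlayer correlations, which the Hartree theory omits. For parallel dipoles, the Hartree frequency is a lower bound on the root-mean-square out-of-phase frequency, and the static drag obeys the sharp bound of Eq. (9). Both statements hold at any coupling. The size independence deduced from Eq. (9) assumes an extensive binding energy and susceptibility.

At weak coupling, correlations add a positive, size-independent splitting in degenerate Fermi and Bose layers. In classical layers they produce a friction that overdamps the beat below $D_c$. These explicit results are asymptotic, and we have not given rigorous remainder estimates for them. They can be tested by varying the cloud radius, reversing one polarization, or scanning the distance through $D_c$.
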